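\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\pt}{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} }
\newcommand{\hpt}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\em #1.} }
\newcommand{\bpf}{\noindent {\em Proof. }}
\newcommand{\epf}{\qed \vspace{8pt}}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\oh}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}
\pagestyle{plain}
\title{The characteristic numbers of complete intersections in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the complete intersections of two plane curves, of arbitrary degrees, that contain given general points and meet given general lines. The answer is an explicit combination of integrals of Pixton's class on spaces of stable maps to $\PP^2$. The same formula counts foliations of the plane with conditions on their singular points. When the smaller degree is three or four, the numbers are also found in closed form.
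\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{verse}
\dots\ for the proof of the theorems of enumerative geometry decidedly more is requisite, namely, the actual carrying out of the process of elimination in the case of equations of special form in such a way that the degree of the final equations and the multiplicity of their solutions may be foreseen. --- \cite{H}, Problem 15
\end{verse}

\pt
Fix integers $1\le a\le b$. Let $X_{a,b}$ be the variety of sets of $ab$ distinct points of $\PP^2$ cut out by a curve of degree $a$ and a curve of degree $b$. It is irreducible, of dimension $d=ab+3a-1$ if $a<b$, and $d=a^2+3a-2$ if $a=b$. Its {\em characteristic number problem} asks: {\em how many such sets contain $j$ general points and meet $k$ general lines, when $2j+k=d$?} We call this number $c(j)$.

Problems of this kind are hard because of excess intersection. For hypersurfaces, tangency to a line is expressed by a discriminant, which vanishes on every non-reduced hypersurface. Complete answers are known only in low degree: see \cite{A1} for plane cubics, \cite{V} for plane quartics, and \cite{K} for quartic hypersurfaces and an announcement on plane quintics. In arbitrary degree only partial lists are known \cite{A2}.

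In codimension two, meeting a line is expressed by a resultant, which vanishes on every pair of forms with a common factor. The blow-ups needed for two quadrics in $\PP^3$ were found by Avritzer and Vainsencher \cite{AV}. Benoist \cite{B} studied the parameter space in all degrees, and blew up the common factor loci for binary forms. In the plane, the cases $a\le 3$ are accessible classically. For instance, the ninth base point of a pencil of cubics has degree $8$ in each of the other eight (see \cite{RRS}). We know of no earlier solution for any $a\ge4$. Here we solve the problem for all $a$ and $b$.

\hpt{Sketch of method}
A complete intersection is a curve $C$ of degree $a$ together with a divisor in $|\oh_C(b)|$. We are therefore counting zeros of an Abel--Jacobi map over a linear system of plane curves. The systems that occur contain reducible curves once $a\ge4$, and non-reduced curves once $a\ge7$.

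We compactify by stable maps to a rubber target. The virtual class is then the double ramification cycle of $\PP^2$, for which Janda, Pandharipande, Pixton and Zvonkine gave a formula \cite{JPPZ}. The moduli space has components of very large dimension, including multiple covers, and the main task is to show that they cannot satisfy enough conditions to matter. We do this without classifying them. A general cubic curve gives a symplectic form on its complement, and the residue theorem shows that our configurations of points sweep out isotropic subvarieties. This bounds the number of conditions that any family can satisfy, and the bound drops when the image curve breaks or loses degree (Sections \ref{relevant} and \ref{proof}).

What survives are smooth curves with contracted components attached. Their contributions are found in Section \ref{contracted}, and removed by a triangular inversion in Section \ref{formula}. Let $c^\circ(j)$ count the solutions that meet the $k$ lines at $k$ different points; these numbers determine the $c(j)$. Put $g=\binom{a-1}2$. The result (Theorem \ref{main}) is
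$$
c^\circ(j)=\frac1{(ab-j-k)!}\,[u^{2g}]\ \cos\frac u2\left(\frac{u/2}{\sin(u/2)}\right)^{a^2+ab+1}\sum_{\gamma=0}^g I_\gamma u^{2\gamma},
$$
where $I_\gamma$ is the integral of the point and line conditions against Pixton's class in genus $\gamma$.

\pt
The formula is a finite sum over graphs, but it is laborious to evaluate. In Section \ref{bezout} we compute the first $a$ numbers in closed form by an independent argument, and this gives the whole list for $a=3,4$. For example, $13{,}145$ pencils of quartics have ten given base points and a base point on each of six given lines; B\'ezout's theorem predicts $20{,}480$. Section \ref{cubics} illustrates the Abel--Jacobi point of view on cubics.

\section{Conventions and background results}

\pt\label{kleiman}
We work over $\mathbb C$. The class of a line is $H$, the coefficient of $u^i$ in a series is denoted $[u^i]$, and
$$S(u)=\frac{\sin(u/2)}{u/2}.$$
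A {\em general condition} is a product $\Lambda=\Lambda_1\times\dots\times\Lambda_n\subset(\PP^2)^n$, where each $\Lambda_i$ is a general point, a general line, or $\PP^2$. By Kleiman's theorem, $\Lambda$ misses a given constructible set of dimension less than $\operatorname{codim}\Lambda$, and is transverse to a given map from a smooth variety.

We use Zariski's theorem (\cite{CH}, Propositions 2.1 and 2.2): the integral plane curves of degree $a$ and geometric genus $h$ form a family of pure dimension $3a+h-1$, in which the nodal curves are a smooth dense open subset.

\hpt{Rubber maps}\label{rubber}
Let $\bP$ be the $\PP^1$-bundle completing the total space of $\oh_{\PP^2}(b)$, with zero and infinity sections $P_0$ and $P_\infty$. Fix $\mu\in\mathbb Z^n$ with $\sum\mu_i=ab$. A {\em rubber map} sends a connected nodal curve with marked points $x_1,\dots,x_n$ to a chain of copies of $\bP$. The copies are called {\em levels}, and the map is taken up to scaling of each level. We write $f$ for the induced map to $\PP^2$, which has degree $a$. We need the following parts of the definition (\cite{L}, \cite{GV}, \cite{JPPZ}).
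\begin{itemize}
\item[(R1)] On the normalization $C_v$ of each component, the map is given by a non-zero rational section $G_v$ of $f^*\oh(b)$.
\item[(R2)] The order of $G_v$ at $x_i$ is $\mu_i$. The $x_i$ with $\mu_i\ne0$ are exactly the points mapping to the two ends of the chain.
\item[(R3)] Every other zero or pole is a branch of a node joining adjacent levels, and the other branch has the opposite order.
\end{itemize}
Stable rubber maps of arithmetic genus $\gamma$ form a proper Deligne--Mumford stack $R_\gamma$. It has a virtual class of dimension
$$D=n+3a-1,$$
independent of $\gamma$. The pushforward of this class to $\Mbar_{\gamma,n}(\PP^2,a)$ is the {\em double ramification cycle} $\DR_\gamma(a,b,\mu)$. Let $\ev=(f(x_1),\dots,f(x_n))$. For $\Lambda$ of codimension $D$, set
\begin{equation}\label{Idef}
I_\gamma=\int_{\DR_\gamma(a,b,\mu)}\ev^*[\Lambda].
\end{equation}

\hpt{Pixton's formula}\label{pixton}
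Let $\Gamma$ run over the dual graphs of stable maps in $\Mbar_{\gamma,n}(\PP^2,a)$, with degree $a_v$ at the vertex $v$. A {\em weighting mod $\rho$} assigns to each half-edge a number $w\in\{0,\dots,\rho-1\}$. Modulo $\rho$, the $i$th leg must have weight $\mu_i$, the weights $w_e,w_e'$ on an edge must sum to $0$, and the weights at $v$ must sum to $ba_v$. Let $\eta=b^2\pi_*f^*H^2$, where $\pi$ is the universal curve. Consider
\begin{multline*}
\sum_{\Gamma,w}\frac{\rho^{-h^1(\Gamma)}}{|\operatorname{Aut}\Gamma|}\ \mathrm{gl}_{\Gamma*}\Bigg[\prod_{i}e^{\frac12\mu_i^2\psi_i+b\mu_i\ev_i^*H}\prod_v e^{-\frac12\eta_v}\\
\times\prod_{e}\frac{1-\exp\left(-\frac12w_ew_e'(\psi_e+\psi_e')\right)}{\psi_e+\psi_e'}\Bigg],
\end{multline*}
where $\mathrm{gl}_\Gamma$ is the gluing map, and the bracket is capped with the virtual class of its source. For large $\rho$ the part of codimension $\gamma$ is a polynomial in $\rho$. By \cite{JPPZ}, Theorem 2, its constant term is $\DR_\gamma(a,b,\mu)$.

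Thus $I_\gamma$ is an explicit finite combination of descendant invariants of $\PP^2$, which are given by the localization formula \cite{GP}.

\hpt{Degree one maps to a curve}
Let $C$ be a smooth curve of genus $h$, let $\Sigma\subset C$ be a finite set, and let $N$ be an extension of two non-special line bundles on $C$. Let $\Mbar_\gamma(C/\Sigma)$ be the space of degree one stable maps $q$ to $C$, of genus $\gamma$, relative to $\Sigma$. Then $R^1\pi_*q^*N$ is a bundle of rank $2(\gamma-h)$, and
\begin{equation}\label{local}
\sum_{\gamma\ge h}u^{2\gamma-2h}\int_{[\Mbar_\gamma(C/\Sigma)]^\vir}e(R^1\pi_*q^*N)=S(u)^{\deg N}.
\end{equation}
For empty $\Sigma$ this is due to Pandharipande \cite{P}. In general it is the degree one case of the local theory of curves (\cite{BP}, the gluing formula of Section 3 and the caps of Section 6). It does not matter which points of $\Sigma$ are expanded together, as each version agrees with the logarithmic theory \cite{AMW}.

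\section{Aside: Points on cubics}\label{cubics}

\pt
We sketch the case $a=3<b$. Nothing later depends on this section, and its result is proved again in Section \ref{bezout}.

Nine general points lie on one cubic. On it we choose a point of each of the $3b-10$ lines, and the group law supplies the last point. So $c^\circ(9)=3^{3b-10}$.

Eight general points give a pencil, whose ninth base point is a section $o$. Now $k=3b-8$. The choices of a cubic in the pencil, and of a point $x_i$ of it on each line, form a cover of the pencil of degree $3^k$. Over this cover we want the fibres on which
$$\mathcal N=(b-3)H+o-x_1-\dots-x_k$$
is trivial. By Grothendieck--Riemann--Roch their number is $-\frac12\mathcal N^2-3^k$. The non-zero intersection numbers, divided by $3^k$, are
$$H^2=1,\quad o^2=x_i^2=-1,\quad H\cdot x_i=\tfrac13,\quad x_i\cdot x_l=\tfrac19\ \ (i\neq l).$$
Hence
\begin{equation}\label{cubic}
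c^\circ(8)=5(b-3)\,3^{3b-9}.
\end{equation}

The calculation works because every cubic in the pencil is integral, so a line bundle of degree zero with a section is trivial. For quartics, the corresponding system is a web with $55$ reducible members, and on these that implication fails.

\section{The relevant maps}\label{relevant}

\pt\label{setup}
It costs nothing to treat a more general problem. In Sections \ref{relevant}--\ref{formula} we assume only that $b\ge\max(1,a-1)$, and that
\begin{center}
either all $\mu_i=\pm1$, or $\mu=(1,\dots,1,0)$.
\end{center}
Let $n'$ be the number of non-zero $\mu_i$.

For $0\le h\le g$, let $W_h$ parametrize the data $(C,f,y_1,\dots,y_n)$, where $C$ is smooth of genus $h$, the map $f$ is birational onto a plane curve of degree $a$, the $y_i\in C$ are distinct, and
$$\oh_C\Big(\sum\mu_iy_i\Big)\cong f^*\oh(b).$$
Let $G$ be a rational section of $f^*\oh(b)$ with divisor $\sum\mu_iy_i$. Its graph is a map $\iota:C\to\bP$. Let $W_h^\circ\subset W_h$ be the open set where $f(C)$ is nodal, no $y_i$ lies over a node, and $G$ takes different values on the two branches of each node. On $W_h^\circ$ the map $\iota$ is an embedding, and $\iota(C)$ meets $P_0\cup P_\infty$ transversely in $\Sigma=\{y_i:\mu_i\ne0\}$.

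To give a point of $W_h$, choose $f$ and the $y_i$ with $\mu_i\le0$. The remaining points form a divisor in a complete linear system of degree at least $ab\ge2h+1$, which is non-special and very ample. By Zariski's theorem, $W_h^\circ$ is therefore smooth of dimension $(3a+h-1)+n-h=D$, and $W_h\setminus W_h^\circ$ has smaller dimension.

So for a general condition $\Lambda$ of codimension $D$, the locus $\ev^{-1}(\Lambda)\subset W_h$ is a finite set of reduced points of $W_h^\circ$. Let $N_h$ be its cardinality.

\pt
Call a rubber map {\em simple} if the image of $f$ is an irreducible curve of degree $a$ and the points $f(x_i)$ are distinct. As in \cite{V}, we measure a family of maps by the number of general conditions it can satisfy, and discard the {\em enumeratively irrelevant} families, which satisfy too few.

\hpt{Theorem}\label{irrelevant}
{\em For every $\gamma$, the image under $\ev$ of the non-simple maps in $R_\gamma$ has dimension less than $D$.}

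\vspace{2mm}
Section \ref{proof} is devoted to the proof.

\hpt{Corollary}\label{shape}
{\em Let $\Lambda$ be general of codimension $D$. The rubber maps in $\ev^{-1}(\Lambda)\subset R_\gamma$ are the maps $\iota\circ q$, where $(C,f,y)$ is one of the $N_h$ solutions for some $h$, and $q\in\Mbar_\gamma(C/\Sigma)$. If $\mu_n=0$, the source of $q$ carries an extra marked point over $y_n$.}

\vspace{2mm}
\bpf
Such a rubber map is simple, by Theorem \ref{irrelevant}. So exactly one component is not contracted by $f$, and its normalization $C$ maps birationally. Call its level the main level.

Fix $p\in\PP^2$. On a component contracted to $p$, the section $G_v$ is a rational function, with as many zeros as poles. Apply this and (R3) level by level, starting from the two ends of the chain. We find that the total order of the zeros over $p$ in the main level is $1$ if $p=f(x_i)$ with $\mu_i=1$, and is $0$ otherwise. The same holds for poles and $\mu_i=-1$.

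No $p$ has both a zero and a pole over it. Hence the components of the main level other than $C$ map to points of $\bP$, and all these zeros and poles lie on $C$. Call them $y_i$; if $\mu_n=0$, choose any $y_n\in C$ over $f(x_n)$. Then $(C,f,y)\in W_h$ satisfies $\Lambda$, so it lies in $W_h^\circ$.

The same count shows that in the other levels the non-constant components map isomorphically to fibres, forming a chain over each $y_i\in\Sigma$. Together with $\iota(C)$, these fibres form an expansion of $(C,\Sigma)$. The source is reduced and connected, so the rubber map factors through this expansion, with degree one. The converse is clear.
\epf

\section{Proof of Theorem \ref{irrelevant}}\label{proof}

The argument is a logarithmic form of Mumford's observation \cite{M} that two-forms vanish on families of rationally equivalent zero-cycles. It is related to the Lagrangian property of restriction from a threefold to an anticanonical surface \cite{DT}.

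\pt
The non-simple locus is covered by finitely many families over smooth irreducible varieties $T$, in each of which the following are constant: the dual graph with its levels and orders, the degrees $a_1,\dots,a_m$ of the irreducible components $\Gamma_1,\dots,\Gamma_m$ of the reduced image curve $\Gamma$, and the coincidences among the $f(x_i)$. Fix such a $T$. We work in an analytic neighbourhood of a general point $t\in T$, where components and nodes are labelled and the $G_v$ vary holomorphically. The dimension of $\ev(T)$ is the rank of $d\ev$ at $t$.

Let $p_1,\dots,p_\ell$ be the distinct points among the $f(x_i)$. Let $w_\alpha$ be the sum of the $\mu_i$ with $f(x_i)=p_\alpha$. Suppose that $\ell'$ of the $w_\alpha$ are non-zero and that $s=\ell-\ell'$ are zero. Let $p':T\to(\PP^2)^{\ell'}$ record the points of non-zero weight.

\pt
Choose a general smooth cubic $E$ and a general line $L$. At $t$, and hence nearby, they avoid the images of all nodes and marked points, and their preimages on each non-contracted $C_v$ are reduced and disjoint. Let $\sigma$ be a rational two-form on $\PP^2$ with divisor $-E$, and let $\theta$ be its residue on $E$.

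Sum $\ord_y(G_v)\,(f\circ y)^*\sigma$ over all components $v$ and all zeros and poles $y$ of $G_v$, regarded as sections over $T$. By (R3) the two branches of each node cancel. The terms from a contracted component also cancel, because $\deg\dv G_v=0$ there. So
\begin{equation}\label{cancel}
\sum_\alpha w_\alpha\,p_\alpha^*\sigma=\sum_{v\text{ not contracted}}\ \sum_{y}\ord_y(G_v)\,(f\circ y)^*\sigma .
\end{equation}

For a non-contracted $v$, let $\varphi_v=G_v/l^b$, where $l$ is an equation of $L$. This is a meromorphic function on the total space of the family $C_v\to T$. The three-form
$$d\log\varphi_v\wedge f^*\sigma$$
has logarithmic poles along disjoint sections, of three kinds.
\begin{enumerate}
\item[(i)] Along a zero or pole $y$ of $G_v$, the residue is $\ord_y(G_v)\,(f\circ y)^*\sigma$.
\item[(ii)] Along a point $y$ of $f^{-1}(L)$, the residue is $-b\,(f\circ y)^*\sigma$. This is zero, since $f\circ y$ maps $T$ into the curve $L$.
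\item[(iii)] Along a point $y$ of $f^{-1}(E)$, the residue is $-d\log\varphi_v(y)\wedge(f\circ y)^*\theta$.
\end{enumerate}
By the residue theorem on the fibres, these two-forms on $T$ sum to zero. With (\ref{cancel}), this gives
\begin{equation}\label{residue}
\sum_\alpha w_\alpha\,p_\alpha^*\sigma=\sum_v\sum_{y\in f^{-1}(E)}d\log\varphi_v(y)\wedge(f\circ y)^*\theta .
\end{equation}

\pt
Consider the map
$$\kappa:T\to\prod_{i=1}^m|\oh_E(a_i)|,\qquad \kappa=(\Gamma_1\cap E,\dots,\Gamma_m\cap E).$$
Its target has dimension $A=\sum(3a_i-1)$. A tangent vector in $K=\ker d\kappa$ does not move the points of $\Gamma\cap E$, so the right side of (\ref{residue}) vanishes on $K$. The left side is the pullback by $p'$ of a symplectic form on $(\PP^2\setminus E)^{\ell'}$. Thus $dp'(K)$ is isotropic, and has dimension at most $\ell'$. Therefore
\begin{equation}\label{rank}
\rk(dp',d\kappa)\le A+\ell' .
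\end{equation}

\pt
Next we account for the points of weight zero. We claim that
\begin{equation}\label{bound}
\dim\ev(T)\le A+\ell'+\max(0,2s-1).
\end{equation}
If $s=0$ this follows from (\ref{rank}), so let $s>0$.

Suppose that $\Gamma$ is constant on the fibre of $p'$ through $t$. On this fibre each of the $s$ remaining points moves on a fixed curve. So $\dim\ev(T)\le A+\ell'+s$, which implies (\ref{bound}).

Otherwise, as $t$ is general, some $\tau\in\ker dp'$ moves some $\Gamma_i=\{F=0\}$ to first order, in a direction $F'$ that is not a multiple of $F$. The vector $\tau$ does not depend on $E$, so we may assume that $E$ misses the finite set $F=F'=0$. Then $d\kappa(\tau)\ne0$, and (\ref{rank}) gives $\rk dp'\le A+\ell'-1$. The $s$ remaining points add at most $2s$, and (\ref{bound}) follows.

\pt
Since $\sum a_i\le a$, we have $A\le3a-1$, with equality only if $\Gamma$ is irreducible of degree $a$.

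We also have $\ell'+\max(0,2s-1)\le n$, with equality only if the $f(x_i)$ are distinct. Indeed, if all $\mu_i=\pm1$, each point of weight zero is the image of at least two marked points, so $\ell'+2s\le n$. If $\mu=(1,\dots,1,0)$, then $s\le1$ and the expression equals $\ell$.

For a family of non-simple maps one of these two inequalities is strict. So (\ref{bound}) gives $\dim\ev(T)<D$.
\epf

\section{Contributions of contracted components}\label{contracted}

\hpt{Proposition}\label{gv}
{\em Under the hypotheses of \ref{setup},
$$\sum_{\gamma\ge0}I_\gamma u^{2\gamma}=\sum_{h=0}^gN_h\,u^{2h}S(u)^{2h-2+3a+n'}.$$}

This has the form of the Gopakumar--Vafa expansion proposed in \cite{P}, and we follow the local calculation of that paper. Zinger \cite{Z} proved such an expansion for Fano classes on threefolds, for a generic almost complex structure. Here Theorem \ref{irrelevant} takes the place of genericity.

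\vspace{2mm}
\bpf
The number $I_\gamma$ is the degree of the refined pullback of $[R_\gamma]^\vir$ to $\ev^{-1}(\Lambda)$. By Corollary \ref{shape}, this locus is a disjoint union of pieces indexed by the solutions $w=(C,f,y)\in W_h^\circ$. We compute the contribution of one piece, first assuming that no $\mu_i$ is zero.

Let $N$ be the normal bundle of $\iota$. The vertical tangent bundle of $\bP$ is $\oh(P_0+P_\infty)$, and $f$ is an immersion, so there is an exact sequence
$$0\to\oh_C(\Sigma)\to N\to N_f\to0 .$$
The outer terms have degrees $n'\geq ab$ and $3a+2h-2$, so both are non-special. Let $\widehat W\to W_h^\circ$ be the $\mathbb G_m$-bundle of choices of $G$. It is obtained from an open subset of the Hilbert scheme of $\bP$ by ordering $\Sigma$, so its tangent space is $H^0(N)$.

Let $M'\to\widehat W$ be the family of spaces $\Mbar_\gamma(C/\Sigma)$. Let $M$ be the space of stable maps to $\bP$ relative to $P_0\cup P_\infty$, without the quotient by scaling. Composition with $\iota$ defines a map $M'\to M$. It is injective on points and bijective on automorphisms, since a map determines its image.

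We compare the obstruction theories. Each is assembled from the cohomology of the pullback of the logarithmic tangent bundle of the target, and from terms depending only on the source, the expansion and the contact orders (\cite{L}; \cite{GV}, Section 2.8). The latter terms are the same for $q$ and $\iota\circ q$. The former are related by
$$0\to q^*T_C(-\Sigma)\to q^*\iota^*T_\bP\big(-\log(P_0+P_\infty)\big)\to q^*N\to0 .$$
Now $H^0(q^*N)=H^0(N)$ is exactly the tangent space of the base $\widehat W$. So $M'\to M$ is an isomorphism on tangent spaces, and is injective on obstruction spaces with cokernel $H^1(q^*N)$. It is therefore \'etale, hence an open immersion. By the excess intersection formula,
$$[M]^\vir|_{M'}=e(R^1\pi_*q^*N)\cap[M']^\vir .$$

Near our piece, $R_\gamma$ is the quotient of $M'$ by the free action of $\mathbb G_m$ on the main level, and the virtual classes correspond. There $\ev$ factors through $W_h^\circ$, on which $\Lambda$ cuts out the reduced point $w$. So the contribution of $w$ is
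$$\int_{[\Mbar_\gamma(C/\Sigma)]^\vir}e(R^1\pi_*q^*N).$$

If $\mu_n=0$, form $\widehat W$ without $y_n$, and add a marked point $x_n$ to the maps in $M'$ and $M$. The same argument gives the same integral with the extra condition $q(x_n)=y_n$. As $q$ has degree one, the divisor equation shows that its value is unchanged.

Since $\deg N=2h-2+3a+n'$, the proposition follows from (\ref{local}).
\epf

\section{The characteristic numbers}\label{formula}

\hpt{Theorem}\label{general}
{\em Under the hypotheses of \ref{setup}, for $0\le h\le g$,
$$N_h=[u^{2h}]\ \cos\frac u2\ S(u)^{1-2h-3a-n'}\sum_{\gamma=0}^hI_\gamma u^{2\gamma}.$$}

\bpf
Put $z=uS(u)=2\sin(u/2)$. Proposition \ref{gv} says that
$$\sum N_hz^{2h}=S(u)^{2-3a-n'}\sum I_\gamma u^{2\gamma}.$$
Multiply by $z^{-2h-1}dz$, where $dz=\cos(u/2)\,du$, and take the residue at $0$.
\epf

\pt
We return to $X_{a,b}$, with $a\le b$ and $2j+k=d$. By a dimension count, each of the $k$ lines contains just one point of a solution. A point lies on at most two of the lines, and two general lines meet in a general point. Hence
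\begin{equation}\label{pairs}
c(j)=\sum_{0\le i\le k/2}\frac{k!}{2^i\,i!\,(k-2i)!}\ c^\circ(j+i).
\end{equation}
Let $r=ab-j-k$. If $r<0$ then $c^\circ(j)=0$. If $r\ge0$, choose $\mu$ and $\Lambda$ as follows.
\begin{itemize}
\item If $a<b$, let $\mu=(1,\dots,1)$, with $ab$ entries. Let $\Lambda$ be the product of $j$ points, $k$ lines and $r$ copies of $\PP^2$.
\item If $a=b$, append an entry $0$ to this $\mu$, and a point to this $\Lambda$.
\end{itemize}
Define $I_\gamma$ by (\ref{Idef}), so that it is given by the graph sum of \ref{pixton}.

\hpt{Theorem}\label{main}
{\em For all $1\le a\le b$, the characteristic numbers of complete intersections of type $(a,b)$ in the plane are given by (\ref{pairs}) and
$$c^\circ(j)=\frac1{r!}\,[u^{2g}]\ \cos\frac u2\ S(u)^{-a^2-ab-1}\sum_{\gamma=0}^gI_\gamma u^{2\gamma},\qquad g=\binom{a-1}2 .$$}

\bpf
The curves in $W_g$ are smooth plane curves, and on them every divisor in $|\oh_C(b)|$ is cut out by a form of degree $b$. Let $X'$ be the variety of complete intersections with ordered points.

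If $a<b$, a complete intersection lies on a unique curve of degree $a$, so $W_g$ is birational to $X'$. If $a=b$, it lies on a pencil, and one member passes through a further general point. So $W_g$ is birational to $X'\times\PP^2$.

In both cases the birational map commutes with $\ev$. By \ref{kleiman}, $N_g=r!\,c^\circ(j)$, where $r!$ counts the orderings of the unconstrained points. Now apply Theorem \ref{general}, with $n'=ab$ and $2g+3a-1=a^2+1$.
\epf

\hpt{Foliations}
A foliation of degree $b\ge1$ is a non-zero section of $T_{\PP^2}(b-1)$, up to scale. These form a space of dimension $b^2+4b+2$, and the general one has $b^2+b+1$ singular points. The singular sets are the eigenconfigurations of ternary tensors studied in \cite{ASS}.

\hpt{Corollary}
{\em The number of foliations of degree $b$, with $b^2+b+1$ distinct ordered singular points satisfying a general condition $\Lambda'$ of codimension $b^2+4b+2$, is the number $N_g$ of Theorem \ref{general} for $a=b+1$, $\mu=(1,\dots,1,-1)$ and $\Lambda=\Lambda'\times\{o\}$, where $o$ is a general point.}

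\vspace{2mm}
\bpf
Let $\vartheta$ be the section of $T_{\PP^2}(-1)$ vanishing at $o$. Its Koszul complex is
$$0\to\oh(b)\to T_{\PP^2}(b-1)\to\mathcal I_o(b+1)\to0 .$$
Let $C=\{F=0\}$ be a smooth curve of degree $b+1$ through $o$. The sections of $T_{\PP^2}(b-1)$ mapping to multiples of $F$ form a space of dimension $h^0(\oh(b))+1$. On $C$ each of them equals $G\vartheta$, for some $G\in H^0(\oh_C(b)(o))$.

The resulting linear map to $H^0(\oh_C(b)(o))$ is injective, because $H^0(T_{\PP^2}(-2))=0$. It is then bijective, by Riemann--Roch. For a section mapping to $F$, the singular points lie on $C$ and form the divisor $\dv G+o$. So $W_g$ is birational, compatibly with $\ev$, to the space of pairs consisting of a point $o$ and a foliation with ordered singular points.
\epf

\hpt{A check}
Take $b=2$ and $a=3$, so $\mu=(1^7,-1)$ and $\Lambda$ is a product of eight points. Then $I_0=12$, the number of rational cubics through eight points. In genus one, the topological recursion relation gives
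$$\langle\tau_1(\mathrm{pt})\,\mathrm{pt}^7\rangle_{1,3}=-\tfrac18\cdot3\cdot12+\tfrac1{24}\cdot9\cdot12=0 .$$
The only non-zero terms in \ref{pixton} come from $\eta$ and from the graph with one loop. They give $I_1=-\frac12\cdot4-\frac1{24}\cdot9\cdot12=-\frac{13}2$. So
$$N_1=I_1+\tfrac{15}{24}I_0=1 .$$
This is the classical fact that seven general points are the singular set of a unique foliation of degree two.

\section{Comparison with B\'ezout's theorem}\label{bezout}

\pt
We now apply elimination directly, as far as the first excess intersection; compare \cite{A2} for the discriminant. Let $3\le a\le b$. Fix general points $p_1,\dots,p_j$, and one more general point $o$ if $a=b$. Let $\PP^\delta$ be the system of curves $C=\{F=0\}$ of degree $a$ through all of them, so $\delta=g-r$. (If $\delta<0$ then $c(j)=0$.)

Let $Y\to\PP^\delta$ be the projective bundle of sections $G$ of $\oh_C(b)$ vanishing at $p_1,\dots,p_j$. It has dimension $k$. Let $\xi=c_1(\oh_Y(1))$, and let $\phi$ be the hyperplane class of $\PP^\delta$. Since $G$ is a form modulo multiples of $F$, the underlying vector bundle has Segre class $(1-\phi)^{\binom{b-a+2}2}$. The resultant of $F$ and $G$ on a line has class $a\xi+b\phi$, so the B\'ezout number is
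$$\beta(j)=[z^\delta]\,(a+bz)^k(1-z)^{\binom{b-a+2}2}.$$

Let $\mathfrak b$ be the ideal generated by all these resultants. It is supported on the pairs with a common factor. On the blow-up of $\mathfrak b$ the resultants have no common zero, so $k$ general ones meet away from any given proper closed subset, and they meet transversely by \ref{kleiman}. By \cite{F}, Proposition 4.4,
\begin{equation}\label{excess}
c(j)=\beta(j)-\int(1+a\xi+b\phi)^k\,s(\mathfrak b),
\end{equation}
where $s$ denotes the Segre class.

\hpt{Theorem}\label{first}
{\em If $0\le\delta<a-1$, then $c(j)=\beta(j)$. If $\delta=a-1$, then
$$
c(j)=\begin{cases}
\beta(j)-\binom j2\,[z^{2a-2}]\,(a+z)^k(1+z)^{a-b}&\text{if }a<b,\\[1mm]
\beta(j)-\binom j2-j\,(a-1)^{2a-2}&\text{if }a=b.
\end{cases}
$$}

\bpf
Curves with a component of degree $e<a$ have codimension $e(a-e)$. So for $\delta<a-1$ the base locus is empty. Let $\delta=m=a-1$. Each reducible member of the system is $C_1\cup C_2$, where $C_1$ is the line through two of the fixed points and $C_2$ is the smooth curve of degree $m$ through the others. Fix one such member, with nodes $Q=\{q_1,\dots,q_m\}$.

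Near $q_i$ the family has equation $u_iw_i=t_i$. The $t_i$ are local coordinates on $\PP^m$, because a curve of the system through $Q$ contains $C_1$, and so equals $C_1\cup C_2$.

Let $M=\oh(b)(-\sum p_i)$ on the family, let $M_v=M|_{C_v}$, and let $c_v=h^0(M_v)$. The $p_i$ on $C_2$ are general, so $M_2$ is a general line bundle. Hence
\begin{itemize}
\item[($*$)] each twist $M_v(-\sum n_iq_i)$, with $n_i\ge0$, has $h^0=0$ or $h^1=0$.
\end{itemize}
Riemann--Roch gives $\chi(M_v(-Q))\ge0$ for $v=1,2$, so $h^1(M_v(-Q))=0$, and $c_1+c_2=k+1$. In the fibre $\PP^{k-m}$ of $Y$, the base locus is thus the disjoint union of the two linear spaces $B_v=\{G|_{C_v}=0\}$, of codimension $c_v$ (and possibly empty).

\vspace{2mm}
{\em The ideal.} Near $B_v$, let $J_v$ be the ideal generated by the Taylor coefficients of $G$ along the fibres, at a point of $C_v\setminus Q$. By analytic continuation it does not depend on the point. Let $d_v=\deg C_v$. For a general line, the resultant is a unit times the product of $d_v$ values of $G$ near $C_v$. These values lie in $J_v$, and along a given arc they have the same order as $J_v$ if the line is general. So $\mathfrak b$ and $J_v^{d_v}$ have the same integral closure, and hence the same Segre class.

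Name the coordinates so that $u_i$ is the one on $C_v$. Trivialize $M$ near $q_i$, and write
$$G=\sum_{l\ge0}\alpha_{il}u_i^l+\sum_{l\ge1}\beta_{il}w_i^l=\sum_{l\ge0}\alpha_{il}u_i^l+\sum_{l\ge1}t_i^l\beta_{il}u_i^{-l}.$$
Let $z_1,\dots,z_{c_v}$ be the values of $G$ on $c_v$ sections through general points of $C_v$. We claim that
\begin{equation}\label{ideal}
J_v=\big(z_1,\dots,z_{c_v},\ t_i^l\beta_{il}:1\le i\le m,\ l\ge1\big).
\end{equation}
These elements lie in $J_v$. Conversely, cut the nearby curves along the circles $|u_i|=\epsilon$, and cap the side near $C_v$ with discs. This gives a smooth deformation of $(C_v,M_v)$. Modulo the $t_i^l\beta_{il}$, the section $G$ extends over the discs. Since $h^1(M_v)=0$, the $z$'s are coordinates on the sections over the capped curves. So $G$ vanishes there modulo the right side of (\ref{ideal}), which proves the claim.

\vspace{2mm}
{\em The exceptional divisor.} For $\mathbf n=(n_1,\dots,n_m)$ with all $n_i\ge1$, let $B(\mathbf n)\subset B_v$ be the linear space where $G$ vanishes to order at least $n_i$ at $q_i$ on the other component. If it is non-empty, then by ($*$) it has codimension $e=c_v+\sum n_i$ in $Y$, and its general point has orders exactly $n_i$.

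At any point with these exact orders, the $\beta_{in_i}$ are units. The $t_i$, the $z$'s and the $\beta_{il}$ with $l<n_i$ are part of a coordinate system there, and $J_v$ is generated by the $e$ elements of (\ref{ideal}) with $l\le n_i$.

Finitely many generators in (\ref{ideal}) suffice along $B_v$, and they are sections of $\oh_Y(1)$ near the fibre. They embed the blow-up of $J_v$ in the product of this neighbourhood with a projective space; let $\zeta$ be the hyperplane class of the latter. The exceptional divisor has class $\xi-\zeta$. By the previous paragraph it lies in the union of the varieties $B(\mathbf n)\times\PP^{e-1}$, where $\PP^{e-1}$ is the coordinate subspace of the $e$ generators. Each of these has dimension $k-1$.

To find its multiplicity along one of them, take a coordinate slice transverse to $B(\mathbf n)$ at a general point. Set the $e$ generators equal to general constant multiples of a small number. The equations for $t_i^{n_i}\beta_{in_i}$ have $\prod n_i$ solutions, and these determine the other coordinates. All the solutions tend to the origin. So the multiplicity is $\prod n_i$.

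The pushforward of $(1+\xi-\zeta)^{-1}$ along $\PP^{e-1}$ is $(1+\xi)^{-e}$. Hence, as a class on $\PP^{k-m}$,
$$
s(J_v)=\Big(\frac\xi{1+\xi}\Big)^{c_v}\bigg(\sum_{n\ge1}\frac{n\,\xi^{n-1}}{(1+\xi)^n}\bigg)^m=\xi^{c_v}(1+\xi)^{m-c_v}.
$$
By ($*$), the terms for which $B(\mathbf n)$ is empty vanish for dimension reasons.

\vspace{2mm}
{\em The sum.} Passing to $J_v^{d_v}$ multiplies the part of codimension $i$ in $Y$ by $d_v^i$. So $B_v$ contributes
$$\int_{\PP^{k-m}}(1+a\xi)^k\,d_v^m\,(d_v\xi)^{c_v}(1+d_v\xi)^{m-c_v}$$
to the integral in (\ref{excess}). Let $\omega=(1+ax)^kx^{m-c_2}(1+x)^{m-c_1}dx$, and recall that $c_1+c_2=k+1$. For $v=1$ the contribution is the residue of $\omega$ at $0$. For $v=2$, the substitution $\xi=-(1+x)/m$ turns it into the residue at $-1$. By the residue theorem their sum is
$$[z^{2m}]\,(a+z)^k(1+z)^{m-c_1}.$$

If $C_1$ joins two of the $p_i$, then $m-c_1=a-b$. This settles the case $a<b$. If $a=b$, then $k=2m$ and each of these $\binom j2$ curves contributes $1$. There are also $j$ curves with $o\in C_1$. For them $m-c_1=-1$, and each contributes $(a-1)^{2m}$.
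\epf

\pt
For $a=3$, Theorem \ref{first} and (\ref{pairs}) prove (\ref{cubic}). They also give a test of the excess term, because $\delta=2$ corresponds to $r=-1$, where $c^\circ$ must vanish. For $(a,b)=(3,4)$ the theorem gives
$$c(7)=4131-21\cdot81=2430,$$
and (\ref{pairs}) gives $15\cdot135+45\cdot9=2430$. For $(3,3)$ the theorem gives the classical $c^\circ(7)=8$. It also gives $c(6)=162-15-96=51$, and (\ref{pairs}) gives $6\cdot8+3=51$.

For $a=4$ we have $g=a-1$, so Theorem \ref{first} determines every characteristic number, for every $b$. Table \ref{table} lists the non-zero $c^\circ(j)$ for $b=4$ and $b=5$; the $c(j)$ for smaller $j$ follow from (\ref{pairs}). For $a\ge5$ the reducible curves in the system move in families, and the remaining numbers are given by Theorem \ref{main}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|r|r||c|c|r|r|}\hline
&\multicolumn{4}{c||}{$(a,b)=(4,4)$}&\multicolumn{4}{c|}{$(a,b)=(4,5)$}\\ \hline
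$\delta$&$j$&$k$&$c(j)$&$c^\circ(j)$&$j$&$k$&$c(j)$&$c^\circ(j)$\\ \hline
0&13&0&1&1&14&3&64&64\\
1&12&2&16&15&13&5&3328&2688\\
2&11&4&512&419&12&7&156672&93504\\
3&10&6&13145&6170&11&9&6244096&1781248\\ \hline
\end{tabular}
\end{center}
\caption{Characteristic numbers of complete intersections on quartics}
\label{table}
\end{table}

\begin{thebibliography}{JPPZ}
\bibitem[A1]{A1} P. Aluffi, {\em The enumerative geometry of plane cubics I: smooth cubics}, Trans. Amer. Math. Soc. 317 (1990).
\bibitem[A2]{A2} P. Aluffi, {\em Two characteristic numbers for smooth plane curves of any degree}, Trans. Amer. Math. Soc. 329 (1992).
\bibitem[AMW]{AMW} D. Abramovich, S. Marcus and J. Wise, {\em Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).
\bibitem[ASS]{ASS} H. Abo, A. Seigal and B. Sturmfels, {\em Eigenconfigurations of tensors}, Contemp. Math. 685 (2017).
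\bibitem[AV]{AV} D. Avritzer and I. Vainsencher, {\em Compactifying the space of elliptic quartic curves}, in Complex Projective Geometry, London Math. Soc. Lecture Note Ser. 179 (1992).
\bibitem[B]{B} O. Benoist, {\em On the birational geometry of the parameter space for codimension 2 complete intersections}, arXiv:1212.4862.
\bibitem[BP]{BP} J. Bryan and R. Pandharipande, {\em The local Gromov--Witten theory of curves}, J. Amer. Math. Soc. 21 (2008).
\bibitem[CH]{CH} L. Caporaso and J. Harris, {\em Counting plane curves of any genus}, Invent. Math. 131 (1998).
\bibitem[DT]{DT} S. Donaldson and R. Thomas, {\em Gauge theory in higher dimensions}, in The Geometric Universe, Oxford, 1998.
\bibitem[F]{F} W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem[GP]{GP} T. Graber and R. Pandharipande, {\em Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem[GV]{GV} T. Graber and R. Vakil, {\em Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. 130 (2005).
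\bibitem[H]{H} D. Hilbert, {\em Mathematical problems}, Bull. Amer. Math. Soc. 8 (1902).
\bibitem[JPPZ]{JPPZ} F. Janda, R. Pandharipande, A. Pixton and D. Zvonkine, {\em Double ramification cycles with target varieties}, J. Topol. 13 (2020).
\bibitem[K]{K} A. Kretschmer, {\em Characteristic numbers for cubics, quartics and quintics via weighted blow-ups}, arXiv:2612.33174.
\bibitem[L]{L} J. Li, {\em A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem[M]{M} D. Mumford, {\em Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).
\bibitem[P]{P} R. Pandharipande, {\em Hodge integrals and degenerate contributions}, Comm. Math. Phys. 208 (1999).
\bibitem[RRS]{RRS} Q. Ren, J. Richter-Gebert and B. Sturmfels, {\em Cayley--Bacharach formulas}, Amer. Math. Monthly 122 (2015).
\bibitem[V]{V} R. Vakil, {\em The characteristic numbers of quartic plane curves}, Canad. J. Math. 51 (1999).
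\bibitem[Z]{Z} A. Zinger, {\em A comparison theorem for Gromov--Witten invariants in the symplectic category}, Adv. Math. 228 (2011).
\end{thebibliography}

\end{document}
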